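# Selection of the fractal dimension and of the log *n* – log *p* and log *n* – log *γ* slopes of crushable aggregates by a packing constraint

Claude

*Autonomous unpublished manuscript*

**Abstract:**
Micromechanical compression laws for crushable aggregates take the fractal dimension $D$ of the grain size distribution (GSD) from experiment or simulation. We derive it from a mass-conserving model in which a size class breaks only while it is jammed. The following results are proved for the model. (1) The state at a given void ratio is unique and independent of the compression steps. (2) For every initial GSD of bounded size range and every sufficiently steep fragment distribution, the GSD approaches a power law. Its dimension is fixed by the monodisperse porosity and the wall effect function, and fracture need not be scale invariant. (3) The porosity $n$ scales with the pressure $p$ as $p^{-\beta}$, where $\beta=m(3-D)/3$ and $m$ is the Weibull modulus. (4) Under a work balance, $n$ scales with the shear strain $\gamma$ as $\gamma^{-\beta/(1-\beta)}$. With a published wall effect function and no fitted exponent, the model gives $D=2.56$ and $2.50$ for two silica sands whose measured dimension is about 2.5.

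## 1. Introduction

Brittle grains break under high stress, and the fragments fill the pores. This process governs the compression of sand below piles and the formation of fault gouge. Three aspects of it have been studied extensively.

First, the GSD approaches a power law, with the number of grains larger than $d$ proportional to $d^{-D}$. Sammis et al. (1987) obtained $D=2.58$ from one prescribed subdivision of a cube. Ben-Nun et al. (2010) observed an ultimate power law in discrete element simulations. Ovalle et al. (2013) computed the evolving GSD from a population balance, and Caicedo et al. (2016) did so with a linear packing model and a Markov process. Separately, dense designed mixtures have long been known to have power-law gradings (Andreasen & Andersen 1930, de Larrard 1999).

Second, the compression curve is straight on logarithmic axes. McDowell & de Bono (2013) related its slope to the size effect on grain strength. Their derivation uses $D=2.5$ and takes the void volume to be proportional to the volume of the smallest grains. Both inputs are supported by simulation (de Bono & McDowell 2016, 2020).

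Third, Sato et al. (2017) treated one-dimensional compression (ODC) and rotary shear (RS) with a single recursive pore filling model, which is the closest predecessor of this work. Each generation of grains is $\alpha$ times the size of the previous one and fills its pores at porosity $n_0$, so that $D=3-\ln n_0/\ln\alpha$. The ratio $\alpha$ is fitted, the initial GSD is monodisperse, and the fragments are assumed to have exactly the size required. The authors also report that their predicted RS slope is smaller than the measured one.

These studies do not establish why different gradings and modes of fracture should lead to the same exponent. Here we replace the prescribed generations by a packing inequality and a mass balance, and prove that the exponent is selected. The proportionality between voids and fines then follows, and so do the slopes. All proofs concern the model of Section 2, whose physical assumptions are examined in Section 6.

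## 2. Model

### 2.1 Packing constraint

Consider a unit volume of solid with void ratio $e$, bulk volume $v=1+e$ and porosity $n=e/v$. A monodisperse packing of the material has void ratio $e_0$, porosity $n_0$ and solid fraction $\phi_0=1-n_0$. An upright $\mathrm e$ denotes the exponential.

A grain of size $d$ belongs to the class $x=\ln(d_0/d)\ge0$, where $d_0$ is the largest initial size. The GSD by volume is a probability measure $\mu$. We write

$$M(s)=\mu[0,s],\qquad R=1-M,\qquad P=v-M=e+R,$$

with $M=0$ for $s<0$. Thus $R(s)$ is the fraction finer than class $s$, and $P(s)$ is the space left by the other grains. The initial GSD $\mu_0$ is any probability measure on a bounded interval $[0,X]$.

We use the linear packing model (Stovall et al. 1986, de Larrard 1999), in which the classes up to $s$ must fit into the specimen:

$$V(s)=\int_{[0,s]}\left[1+e_0\,w(\mathrm e^{x-s})\right]\mu(dx)\le v\qquad(s\ge0).\tag{1}$$

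The wall effect function $w(r)$ is the share of a grain's void that cannot be filled by grains $r$ times its size. It is measured on binary mixtures. As in Sato et al. (2017), fine grains do not push coarse ones apart. Section 4.4 adds this loosening effect.

**Assumption A.** The function $w$ is concave and nondecreasing on $[0,1]$, with $w(0)=0$, $w(1)=1$ and $c=w'(0)<\infty$.

Hence $r\le w(r)\le cr$, and $f(z)=\mathrm e^{-z}w'(\mathrm e^{-z})$ is a probability density on $z>0$. Write $(f*u)(s)=\int_0^\infty f(z)u(s-z)\,dz$. Since $\mathrm e^zf(z)$ is nondecreasing, so is $\mathrm e^s(f*u)(s)$ for bounded $u\ge0$. That is,

$$(f*u)'\ge-f*u.\tag{2}$$

Integration by parts expresses the slack $S=\phi_0(v-V)$ as

$$S=\phi_0v-M+n_0f*M=P-n_0f*P=\phi_0e+R-n_0f*R.\tag{3}$$

Class $s$ is *jammed* if $S(s)=0$. We define $q$ by

$$\boxed{\,n_0\int_0^1r^{-q}\,dw(r)=1\,}\tag{4}$$

The left side increases from $n_0$ at $q=0$ to infinity as $q\to1$, so there is exactly one root in $(0,1)$. We shall show that $D=3-q$. Formally inserting a step of $w$ at $r=\alpha$ gives the formula of Sato et al. (2017).

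### 2.2 Crushing rule

When a grain of class $x$ breaks, let $T(x,s)$ be the fraction of its volume that becomes finer than class $s\ge x$.

**Assumption B.** The function $T$ is Lipschitz, $T(x,x)=1$, and

$$\lambda T\le-\partial_sT\le\Lambda T,\qquad\text{with }\lambda>q,\quad\lambda\ge n_0,\quad\Lambda<\infty.\tag{5}$$

In other words, the cumulative fragment curve has a log–log slope between $\lambda$ and $\Lambda$. For the sands of Section 6, $\lambda=0.6$ suffices. Gaudin–Schuhmann curves $r^k$ with $\lambda\le k\le\Lambda$ qualify, as do their mixtures. The curve may vary with the parent size.

Let $\nu(dx)\ge0$ be the total volume broken in the classes $dx$, counting repeated breakage. The volume carried past class $s$ is

$$J(s)=\int_{[0,s]}T(x,s)\,\nu(dx),\qquad M=M_0-J,\tag{6}$$

where the subscript 0 on $M$ and $V$ refers to $\mu_0$. A class with room to spare can rearrange instead of breaking. We therefore require

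$$S\ge0\ \text{ for all }s\ge0,\qquad S=0\ \ \nu\text{-almost everywhere}.\tag{7}$$

We call a solution of (3), (6) and (7) a *state*. Crushing begins at $v_0=\sup V_0\le1+e_0$, and we take $1<v<v_0$. The *front* $L$ is the supremum of the jammed classes.

### 2.3 Uniqueness and path independence

**Result 1.** *For each $v$ there is exactly one state. Its $\mu$ is a probability measure and its front is finite. Any sequence of compression steps ending at $v$ produces this state. As $v$ decreases, $\nu$, $R$ and $L$ do not decrease, and $R$ tends to an ultimate GSD $R_\infty$ with*

$$0\le R_\infty-R\le e.\tag{8}$$

*Existence and uniqueness.* Put $N(s)=\nu[0,s]$. Then $J(s)=N(s)-\int_0^sN(x)\,\partial_xT(x,s)\,dx$, and $S=N-H$ with

$$H=\phi_0(V_0-v)+(N-J)+n_0f*J.$$

By Skorokhod's reflection lemma (Asmussen 2003, Ch. IX), condition (7) is equivalent to

$$N(s)=\sup_{0\le y\le s}\max\{H(y),0\}.\tag{9}$$

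On a bounded interval, changing $N$ by $\Delta N$ changes $H(s)$ by at most a constant times $\int_0^s|\Delta N|$. Picard iteration therefore gives exactly one locally bounded solution.

*Positivity.* The function $K(s)=M_0(s)+\int_{[0,s]}(1-T)\,d\nu$ is nonnegative and nondecreasing, and $M=K-N$. Equation (9) becomes

$$M(s)=\min\Big\{K(s),\ \inf_{0\le y\le s}\big[\phi_0v+n_0(f*M)(y)+K(s)-K(y)\big]\Big\}.$$

For fixed $K$, the right side is a contraction in the supremum norm on bounded intervals. It preserves nonnegative nondecreasing functions, so $\mu\ge0$.

Since $M\le1$, the slack tends to $\phi_0(v-M(\infty))>0$ as $s\to\infty$. Hence $L$ and $\nu$ are finite, $J\to0$, and $\mu$ has unit mass. From $dK=\mu+\nu$ and (5) we also obtain that

$$\mu\text{ and }\nu\text{ have densities at most }\Lambda J\text{ on }s>X.\tag{10}$$

*A comparison principle.* Suppose that $U\ge0$, that $\mathrm e^{\lambda s}U(s)$ is nondecreasing, and that $J\le U$ holds $\nu$-almost everywhere. We claim that $J\le U$ everywhere.

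This is trivial at $s$ if $\nu[0,s]=0$. Otherwise choose points $x_j\le s$ with $J(x_j)\le U(x_j)$ and $\nu(x_j,s]\to0$. By (5),

$$J(s)\le\mathrm e^{-\lambda(s-x_j)}J(x_j)+\nu(x_j,s]\le U(s)+\nu(x_j,s],$$

which proves the claim.

*Path independence.* Take the state at $v_1$ as a new initial GSD and compress it to $v_2=v_1-\delta$. The arguments above apply, since only (10) used the bound $X$. Let $\nu^\Delta$ and $J^\Delta$ be the increments. Then

$$S_2=S_1+J^\Delta-Q,\qquad Q=\phi_0\delta+n_0f*J^\Delta,$$

so $J^\Delta\le Q$ holds $\nu^\Delta$-almost everywhere. Comparison with a constant gives $\sup J^\Delta\le\phi_0\delta+n_0\sup J^\Delta$. Hence $J^\Delta\le\delta$ and $Q\le\delta$. By (2),

$$Q'\ge-(Q-\phi_0\delta)\ge-n_0Q\ge-\lambda Q.$$

Comparison with $U=Q$ now gives $J^\Delta\le Q$ everywhere, that is, $S_2\le S_1$. A jammed class thus stays jammed. Consequently $\nu_1+\nu^\Delta$ satisfies (7) at $v_2$, and by uniqueness it is the state reached in one step. The monotonicity follows, and $0\le J^\Delta\le\delta$ gives (8). ∎

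## 3. Ultimate grain size distribution

**Result 2.** *With $c_1=(1-q)/c$ and $c_2=c\,\mathrm e^X$, every state satisfies*

$$P(s)\ge c_1\mathrm e^{-qs},\qquad R(s)\le c_2\mathrm e^{-qs}\qquad(s\ge0).\tag{11}$$

*Moreover, $\mathrm e^{qs}R_\infty(s)$ tends to a constant $C\in[c_1,c_2]$. The ultimate GSD has fractal dimension $D=3-q$, whatever $\mu_0$ and $T$ may be.*

Write $\hat u(s)=\mathrm e^{qs}u(s)$. By (4), $f_q(z)=n_0\mathrm e^{qz}f(z)$ is a probability density. This is the Cramér–Lundberg change of measure from ruin theory (Feller 1971). The tail $F(s)=\int_s^\infty f_q$ satisfies

$$n_0\mathrm e^{-(1-q)s}\le F(s)\le\frac{n_0}{c_1}\mathrm e^{-(1-q)s}.\tag{12}$$

*Lower bound.* From $S\ge0$, and $P=v$ on $s<0$,

$$\hat P(s)\ge\int_0^sf_q(z)\hat P(s-z)\,dz+vn_0\mathrm e^{qs}w(\mathrm e^{-s}).$$

The last term is at least $c_1F(s)$. Therefore $\hat P(s)-c_1\ge\int_0^sf_q(z)[\hat P(s-z)-c_1]\,dz$. Since $\int_0^tf_q<1$, the function $\hat P-c_1$ cannot have a negative infimum on any interval $[0,t]$.

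*Upper bound.* The number $A=\sup\hat J$ is finite because $L<\infty$ and $\lambda>q$. At a jammed class,

$$J=n_0f*J+\phi_0(V_0-v),\qquad\phi_0(V_0-v)\le n_0c\,\mathrm e^{X-s}.$$

By (12), $\hat J\le A(1-F)+c_2F$ there. Suppose that $A>c_2$. Then $\hat J\le A'=A-(A-c_2)F(L)$ at all jammed classes. Comparison with $U=A'\mathrm e^{-qs}$ gives $A\le A'<A$, a contradiction.

Thus $\hat J\le c_2$. Since $R=J$ for $s\ge X$ and $R\le1$ elsewhere, the bound on $R$ holds for all real $s$.

*Convergence.* Let $e\to0$ in (3), and let $S_\infty\ge0$ be the limiting slack. We obtain $c_1\le\hat R_\infty\le c_2$ on $s\ge0$, and

$$\hat R_\infty(s)=\int_0^sf_q(z)\hat R_\infty(s-z)\,dz+n_0\mathrm e^{qs}w(\mathrm e^{-s})+\hat S_\infty(s).\tag{13}$$

In particular $\hat S_\infty\le c_2$. With $\bar z=\int_0^\infty zf_q\,dz$, integration of (13) gives

$$\int_0^t\hat S_\infty\,ds\le\int_0^t\hat R_\infty(y)F(t-y)\,dy\le c_2\bar z.$$

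For $s>X$, (10) and (11) give $|R'|\le\Lambda c_2\mathrm e^{-qs}$. Also

$$|(f*R)'|\le c\int_{[0,s]}\mathrm e^{x-s}\mu(dx)\le c\,\mathrm e^{-s}\Big(1+\int_0^s\mathrm e^xR\,dx\Big)=O(\mathrm e^{-qs}),$$

uniformly in $e$. Hence $\hat S_\infty$ is Lipschitz on $s>X$. Being integrable, it tends to zero.

We now apply the key renewal theorem (Asmussen 2003, Ch. VI). If the kernel is a probability density of mean $\bar z$, and the forcing is bounded, integrable and tends to zero, then the solution tends to the integral of the forcing divided by $\bar z$. For (13) this gives

$$\hat R_\infty(s)\to C=\frac1{\bar z}\left(\frac{\phi_0}{q}+\int_0^\infty\hat S_\infty\,ds\right).\tag{14}$$

Finally, the number of grains in the classes up to $s$ is proportional to

$$1-\mathrm e^{3s}R_\infty(s)+3\int_0^s\mathrm e^{3x}R_\infty\,dx\sim\frac{qC}{3-q}\left(\frac{d_0}{d}\right)^{3-q},$$

so $D=3-q$. ∎

The lower bound used only the packing constraint. No GSD that fills space under (1) can therefore have a dimension below $3-q$, and crushing attains this minimum. For $w(r)=r$ the result is simply $D=2+n_0$.

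## 4. Application to ODC tests

### 4.1 The log *n* – log *p* relation

Further compaction requires the jammed classes to yield, and the finest of them is the strongest. We use the Weibull size effect as in McDowell & Bolton (1998) and Sato et al. (2017), with the smallest grain replaced by the smallest jammed grain:

$$p=\sigma_Y\,\mathrm e^{3L/m}.\tag{15}$$

Here $\sigma_Y$ is the yield stress of an assembly of size $d_0$.

**Result 3.** *There are positive constants $c_3$ and $c_4$ such that, throughout crushing,*

$$c_3\left(\frac p{\sigma_Y}\right)^{-\beta}\le n\le c_4\left(\frac p{\sigma_Y}\right)^{-\beta},\qquad\beta=\frac{mq}{3}.\tag{16}$$

At a jammed class, (3), (4) and (11) give $\phi_0e\le n_0f*R\le c_2\mathrm e^{-qs}$. Hence

$$\phi_0e\le c_2\mathrm e^{-qL}.\tag{17}$$

No class beyond $L$ has broken. For $t\ge X$, (5) and (11) therefore give

$$c_1\mathrm e^{-q(L+t)}\le e+J(L+t)\le e+c_2\mathrm e^{-qL-\lambda t}.$$

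Because $\lambda>q$, a large fixed $t$ bounds $e$ below by a positive multiple of $\mathrm e^{-qL}$. Equation (16) follows from (15) and $1<v<1+e_0$. ∎

### 4.2 Limiting line and the volume of fines

Suppose now that the fragment curve is independent of the parent size, so that $T(x,s)=T(s-x)$. Define

$$I_0=\int_0^\infty T\,dz,\qquad I_q=\int_0^\infty\mathrm e^{qz}T\,dz,\qquad\theta=I_0/I_q<1.$$

**Result 4.** *As $p\to\infty$,*

$$n\left(\frac p{\sigma_Y}\right)^{\beta}\to\theta C,\qquad\frac{e}{R(L)}\to\frac{\theta}{1-\theta}.\tag{18}$$

The second limit is the proportionality between voids and smallest grains used by McDowell & de Bono (2013), now with an explicit coefficient. The smallest grains are here those finer than every jammed class.

*Rescaling.* Define $\ell$ by $C\mathrm e^{-q\ell}=e$ and put $y=s-\ell$. Divide $J$, $S$ and the density of $\nu$ by $e$. For $y>X-\ell$, the rescaled $J$, $|J'|$ and $\nu$ are $O(\mathrm e^{-qy})$ uniformly in $e$, by (10) and (11).

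Any sequence $e\to0$ therefore has a subsequence along which the rescaled $J$ and $S$ converge locally uniformly, and the rescaled $\nu$ converges locally weak-*. Denote the limits by $J_*$, $S_*$ and $\nu_*$. By (5), $\nu[0,X]\le\mathrm e^{\Lambda X}$, so the classes in $[0,X]$ contribute only $O(\mathrm e^{-(\lambda-q)\ell})$ to the rescaled $J$. Thus, on the whole line,

$$J_*=T*\nu_*,\qquad S_*=\phi_0+J_*-n_0f*J_*\ge0,\qquad S_*\nu_*=0.\tag{19}$$

By (8) and (14), the function $E=J_*+1-\mathrm e^{-qy}$ lies in $[0,1]$. By (4), $S_*=E-n_0f*E\le1$.

*An explicit solution.* Let $g(y)=\mathrm e^{-qy}/I_q-1/I_0$, which vanishes at $y_0=(\ln\theta)/q$. The signed density $g$ gives $J=\mathrm e^{-qy}-1$ and zero slack. Its positive part $g_+=g+g_-$ therefore gives the slack $T*g_--n_0f*T*g_-$.

This slack vanishes for $y\le y_0$. For $y>y_0$ it is at least $\phi_0\,T*g_->0$, because $T*g_-$ is nondecreasing. So $g_+$ solves (19). We show that $\nu_*=g_+$.

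*No slack far behind the front.* Where $S_*>0$ we have $\nu_*=0$, so $J_*'\le-\lambda J_*\le-\lambda(\mathrm e^{-qy}-1)$. With (2), this gives

$$S_*'\le1+\lambda-(\lambda-q)\mathrm e^{-qy}.$$

Choose $y_1<y_0$ such that the right side is at most $-1$ for $y\le y_1$. If $S_*$ were positive at such a point, it would grow without bound towards $-\infty$, contradicting $S_*\le1$. Hence $E=n_0f*E$ on $(-\infty,y_1]$. Taking the supremum shows that $E=0$ there.

*Identification.* On this half-line, $u=\mathrm e^{qy}(\nu_*-g)$ is bounded and satisfies $\hat T*u=0$. Differentiation gives $u=k*u$, where $k=-\hat T'$ is a probability density by (5). Continue $u$ to the right by the same equation, which preserves its bound.

By the Choquet–Deny theorem (Feller 1971, Ch. XI), a bounded continuous solution of $u=k*u$ on the line is constant. The constant is zero because $\hat T*u=0$. Thus $\nu_*=g$ up to $y_1$. Beyond $y_1$, the uniqueness argument of Section 2.3 gives $\nu_*=g_+$.

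*Position of the front.* The limit is the same for every subsequence. It has breakage immediately to the left of $y_0$ and positive slack to the right, and (17) bounds $L-\ell$ above. Hence $L-\ell\to y_0$. This gives $e\,\mathrm e^{qL}\to\theta C$ and $R(L)/e\to1/\theta-1$. Since $n/e\to1$, (18) follows. ∎

### 4.3 A closed-form solution

Take a monodisperse specimen with $w(r)=r$ and $T(z)=\mathrm e^{-\lambda z}$, so that $q=\phi_0$. Let $\nu$ consist of an atom $n_0v-e$ at $0$ and the density $g_+$, where now

$$g(s)=(\lambda-q)\,n_0v\,\mathrm e^{-qs}-\lambda e\qquad(s>0).$$

With $g$ in place of $g_+$, substitution gives $P=n_0v\,\mathrm e^{-qs}$ and $S=0$. As in Section 4.2, adding $g_-$ makes $S$ positive exactly where $g<0$. This is therefore the state. The porosity first falls from $n_0$ to $n_0(1-q/\lambda)$ at $p=\sigma_Y$. Afterwards $g(L)=0$, which gives exactly

$$n=n_0\left(1-\frac q\lambda\right)\left(\frac p{\sigma_Y}\right)^{-mq/3}.\tag{20}$$

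The straight line is in $\log n$ rather than $\log e$, as Sato et al. (2017) proposed. Their compression law is the limit $\lambda\to\infty$ of (20), with the fitted $\alpha$ replaced by $n_0^{1/q}$.

The example also shows that $\lambda>q$ cannot be dropped. For $0<\lambda\le q$, the atom alone gives

$$S=\phi_0e\,(1-\mathrm e^{-s})+(n_0v-e)\frac{q-\lambda}{1-\lambda}\left(\mathrm e^{-\lambda s}-\mathrm e^{-s}\right)>0\qquad(s>0).$$

The front then never moves, there is no hardening, and the GSD inherits the dimension $3-\lambda$ of the fragments.

### 4.4 Effect of loosening

Keep $w(r)=r$, allow general $\mu_0$ and $T$, and add the loosening term $(1+e_0)\int_{x>s}\mathrm e^{-a(x-s)}\mu(dx)$ to $V$, with $a>0$.

**Result 5.** *Every state of this extended model in which $\mu$ is a probability measure satisfies (11) and (16), with modified constants independent of $v$ and with*

$$q=\frac{1-n_0}{1+n_0/a}.\tag{21}$$

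Write $\bar u(s)=a\int_0^\infty\mathrm e^{-az}u(s+z)\,dz$. The slack is now $\bar P-n_0f*P$. Using $P=\bar P-\bar P'/a$ and $(f*\bar P)'=\bar P-f*\bar P$, we find

$$\frac{S}{1+n_0/a}=\bar P-(1-q)f*\bar P=qe+\bar R-(1-q)f*\bar R.\tag{22}$$

The slack is continuous and has a positive limit, so $L<\infty$. The function $u=\mathrm e^{qs}\bar R$ vanishes at $\pm\infty$ and thus attains its maximum.

The maximum is not at a jammed class, because (22) makes $u$ there smaller than an average of its own values. Near an unjammed class $s>X$, the function $\hat R$ decays at relative rate at least $\lambda-q$. Since $u'=(a+q)u-a\hat R$, the derivative becomes positive just after any critical point there, so the maximum is not at such a class either. It lies in $s\le X$, and $u\le\mathrm e^{qX}$.

The upper bound in (11) follows from $\bar R(s)\ge(1-\mathrm e^{-a})R(s+1)$. For the lower bound, apply the argument of Section 3 to (22), using $P\ge\bar P$ and $\bar P(s)\ge v(1-\mathrm e^{as})$ for $s<0$. At jammed classes, (22) gives $qe\le\mathrm e^{q(X-s)}$, which replaces (17). The rest of Section 4.1 is unchanged. ∎

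We do not claim Results 1 and 4 for the extended model.

## 5. Application to RS tests

In shear, crushing proceeds at a normal stress $\sigma_n$ far below $\sigma_Y$. By Result 1, the GSD depends only on $v$. We add two assumptions:

- A given decrease of $v$ costs the same crushing work $p(v)|dv|$ as in ODC.
- A constant fraction $\eta$ of the work of the shear stress $\tau$ is available for crushing.

The first follows the observed dependence of breakage on input work (Lade et al. 1996). An assumption of the second kind was used by Lieou et al. (2014).

For $p(v)>\sigma_n$, the balance is $p\,|dv|=\sigma_n|dv|+\eta\tau v\,d\gamma$. At constant stresses it integrates to

$$\eta\tau\gamma=\int_v^{v_0}\big(p(v')-\sigma_n\big)_+\frac{dv'}{v'}.\tag{23}$$

Let $\beta<1$, which always holds for $m\le3$. By (16), $p$ lies between two multiples of $n^{-1/\beta}$. Since $dv/v=dn/(1-n)$, the integral lies between two multiples of $n^{1-1/\beta}$ for small $n$. Under the condition of Section 4.2, it is asymptotic to $\frac{\beta}{1-\beta}\sigma_Y(\theta C)^{1/\beta}n^{1-1/\beta}$. This proves the following.

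**Result 6.** *At large strain, $n$ lies between two positive multiples of $\gamma^{-\kappa}$, where*

$$\kappa=\frac{\beta}{1-\beta}=\frac{mq}{3-mq}.\tag{24}$$

*If the fragment curve is independent of the parent size, then $n\sim\theta C\,[\kappa\theta C\sigma_Y/(\eta\tau\gamma)]^{\kappa}$.*

The ODC slope thus determines the RS slope, and $\eta$ only shifts the line. For $D=2.5$ and $m=2$, (24) gives $\kappa=0.5$. The recursive model gives $(3-D)/D=0.2$.

## 6. Comparison with published tests

Sato et al. (2017) report $m\approx2$ for a mountain sand and a river sand, with initial void ratios 0.957 and 0.723. Table 1 uses these void ratios as $e_0$. It shows the linear wall function and that of de Larrard (1999), $w=1-(1-r)^{3/2}$. For the latter, (4) reads

$$n_0\,\frac{\Gamma(1-q)\,\Gamma(5/2)}{\Gamma(5/2-q)}=1.$$

**Table 1** Exponents from Equations (4), (16) and (24)

| $w(r)$ | Sand | $D$ | $\beta$ | $\kappa$ |
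|---|---|---|---|---|
| $1-(1-r)^{3/2}$ | Mountain | 2.56 | 0.29 | 0.41 |
| $1-(1-r)^{3/2}$ | River | 2.50 | 0.34 | 0.51 |
| $r$ | Mountain | 2.49 | 0.34 | 0.52 |
| $r$ | River | 2.42 | 0.39 | 0.63 |

The measured dimension is about 2.5. The measured $\log e$ – $\log p$ slopes have magnitude 0.38–0.40. Dividing by $1+e$, with $e$ between 0.2 and 0.4, converts them to $\beta=0.27$–$0.33$.

The text of Sato et al. (2017) gives no measured RS slope, so our check is coarse. We use their curve $n=0.5\,(1+\gamma/\gamma_c)^{-\kappa}$, their threshold strains $\gamma_c\approx30$ and $300$, and their final strain of 1700. The steepest slope they quote, $\kappa=0.17$, gives final porosities of 0.25 and 0.36. The first two rows of Table 1 give 0.09 and 0.19. The observed porosity levels off near 0.1.

The comparison has several limits.

- Equation (1) is a mean-field description, and the predictions depend on neglecting loosening. Equation (21) gives $D=2.59$–$2.66$ for $a=1$ and $2.68$–$2.74$ for $a=1/2$.
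- The fragment curves of these sands were not reported, so Assumption B, the intercepts and the drop at yield are untested. Assumption B excludes clean splitting in which every fragment is markedly smaller than its parent.
- The finer part of the measured power law lies beyond the front given by (15), where the model GSD still depends on $T$.
- The model does not explain the secondary peaks of the measured GSD or the porosity floor in shear.

## 7. Conclusions

A packing inequality and a mass balance, with breakage confined to jammed classes, determine the evolution of the GSD uniquely. The ultimate fractal dimension is $3-q$, with $q$ given by (4). It is the smallest dimension that the packing constraint permits, and it does not depend on the initial GSD or on the fragment curve within Assumption B.

The size ratio fitted by Sato et al. (2017) and the two inputs of the compression law of McDowell & de Bono (2013) thereby become derived quantities. The Weibull size effect gives the ODC slope $\beta=mq/3$, and the work balance gives the RS slope $\beta/(1-\beta)$.

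All three exponents can be computed from packing tests and single grain tests. Measuring $w$ and $T$ on one sand, and then crushing it in compression and in shear, would test the theory directly.

## References

Andreasen, A. H. M., & Andersen, J. (1930). Über die Beziehung zwischen Kornabstufung und Zwischenraum in Produkten aus losen Körnern. Kolloid-Zeitschrift, 50, 217–228.

Asmussen, S. (2003). Applied Probability and Queues, 2nd ed. Springer.

Ben-Nun, O., Einav, I., & Tordesillas, A. (2010). Force attractor in confined comminution of granular materials. Physical Review Letters, 104, 108001.

Caicedo, B., Ocampo, M., & Vallejo, L. (2016). Modelling comminution of granular materials using a linear packing model and Markovian processes. Computers and Geotechnics, 80, 383–396.

de Bono, J. P., & McDowell, G. R. (2016). The fractal micro mechanics of normal compression. Computers and Geotechnics, 78, 11–24.

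de Bono, J. P., & McDowell, G. R. (2020). On the packing and crushing of granular materials. International Journal of Solids and Structures, 187, 133–140.

de Larrard, F. (1999). Concrete Mixture Proportioning: A Scientific Approach. E & FN Spon.

Feller, W. (1971). An Introduction to Probability Theory and Its Applications, Vol. II, 2nd ed. Wiley.

Lade, P. V., Yamamuro, J. A., & Bopp, P. A. (1996). Significance of particle crushing in granular materials. Journal of Geotechnical Engineering, 122(4), 309–316.

Lieou, C. K. C., Elbanna, A. E., & Carlson, J. M. (2014). Grain fragmentation in sheared granular flow: weakening effects, energy dissipation, and strain localization. Physical Review E, 89, 022203.

McDowell, G. R., & Bolton, M. D. (1998). On the micromechanics of crushable aggregates. Géotechnique, 48(5), 667–679.

McDowell, G. R., & de Bono, J. P. (2013). On the micro mechanics of one-dimensional normal compression. Géotechnique, 63(11), 895–908.

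Ovalle, C., Voivret, C., Dano, C., & Hicher, P.-Y. (2013). A probabilistic approach of confined comminution in polydisperse granular materials. Powders and Grains 2013, doi:10.1063/1.4812078.

Sammis, C., King, G., & Biegel, R. (1987). The kinematics of gouge deformation. Pure and Applied Geophysics, 125, 777–812.

Sato, K., Kitajima, H., Takahashi, M., & Matsushima, T. (2017). Bilinear log n – log p relation and critical power-law grain size distribution of crushable aggregates under compression and shear. arXiv:1706.00910.

Stovall, T., de Larrard, F., & Buil, M. (1986). Linear packing density model of grain mixtures. Powder Technology, 48, 1–12.
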